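\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\k{{\bf k}}
\def\bx{{\bf x}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\T{\mathbb{T}}
\def\O{\mathcal{O}}
\def\W{\mathcal{W}}
\def\C{\mathrm{C}}
\def\CC{\mathring{\mathrm{C}}}
\def\fv{\mathfrak{v}}
\def\fa{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
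\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Tropical initial ideals beyond Cohen-Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaveh, Manon and Murata proved that a generic presentation of a Cohen-Macaulay domain is well-poised in codimension $1$. We determine, for every standard graded algebra, which generic tropical initial ideals are radical and which are prime. In particular, their conclusion holds exactly for the almost Cohen-Macaulay domains. For any standard graded domain, finitely many extra generators lift the whole codimension $1$ skeleton to prime cones. On the other hand, for smooth polarized varieties of Picard number $1$ satisfying a condition on zero-cycles, we prove that no presentation at all is well-poised in codimension $1$ unless the section ring is almost Cohen-Macaulay. This yields smooth complex projective varieties, in every dimension at least $3$, with no embedding that is well-poised in codimension $1$. There are no such curves or surfaces.
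\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R=\k[\bx]/I$ be a positively graded domain of dimension $d$, where $\k$ is an algebraically closed field and $\k[\bx]=\k[x_1,\ldots,x_n]$. Each weight $w\in\R^n$ degenerates $\Proj(R)$ to the scheme defined by the initial ideal $\In_w(I)$, and one would like this limit to be a variety. When it is, and $w$ is interior to a cone of dimension $d$ or $d-1$ in the tropical variety $\Trop(I)$, the limit is toric or has a torus action of complexity $1$ (see \cite{KM}). The ideal $I$ is \emph{well-poised} if $\In_w(I)$ is prime for all $w\in\Trop(I)$. It is \emph{well-poised in codimension $1$} if this holds on all closed cones of dimension $d-1$ in $\Trop(I)$, with the fan structure induced by the Gr\"obner fan.

Well-poised presentations are known for special classes, such as rational complexity-one $T$-varieties \cite{IM} and arrangement varieties \cite{CM}. In codimension $1$ there are two general theorems, both due to Kaveh, Manon and Murata. In \cite{KMM1} they show, in characteristic $0$, that every positively graded domain has a presentation with \emph{one} prime cone of codimension at most $1$. In \cite[Theorem 1.3 and Corollary 1.4]{KMM2} they show that for a Cohen-Macaulay domain in generic coordinates \emph{all} cones of codimension $1$ are prime. The natural common strengthening would say that every positively graded domain, or at least some coordinate ring of every projective variety, has a presentation that is well-poised in codimension $1$.

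In this paper we find the exact hypothesis under which the theorem of \cite{KMM2} holds, we prove a version of it with no hypothesis on depth, and we disprove the common strengthening. The last part takes most of the work, since it requires control of arbitrary presentations.

We first fix notation. Graded algebras are finitely generated, with $R_0=\k$ and irrelevant ideal $\m$. A \emph{presentation} is a list of nonzero homogeneous generators $y_1,\ldots,y_n$ of positive degree, together with its ideal of relations $I$. Initial forms collect the terms of least weight, and $\Trop(I)$ is the set of $w$ for which $\In_w(I)$ contains no monomial. We put $\gr_w(R)=\k[\bx]/\In_w(I)$. For $A\subsetneq[n]=\{1,\ldots,n\}$ let
$$\CC_A=\{w\in\R^n\mid w_i>\min(w)\text{ if and only if }i\in A\},$$
a relatively open cone of dimension $|A|+1$ with closure $\C_A$. Let $\W^n_e$ be the union of the $\C_A$ with $|A|\leq e-1$.

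Suppose now that $\k[\bx]$ has the standard grading, that $J$ is a homogeneous ideal with $\dim\k[\bx]/J=d\geq1$, and that $I=g\circ J$ for a generic $g\in\GL_n(\k)$. We call $R=\k[\bx]/I$ a \emph{generic presentation}. R\"omer and Schmitz \cite{RS1} proved that $\Trop(I)=\W^n_d$ as a set. Write $R_A=R/\langle y_i\mid i\in A\rangle$. Our first theorem makes no assumption on $R$.

\begin{theorem}\label{main-generic}
Let $R=\k[\bx]/I$ be a generic presentation, let $|A|\leq d-1$ and let $w\in\CC_A$.
\begin{enumerate}
\item The natural map $\phi_w:R_A[t_i\mid i\in A]\to\gr_w(R)$ is surjective, and its kernel lies in $H^0_\m(R_A)[t_i\mid i\in A]$.
\item The map $\phi_w$ is an isomorphism if and only if $|A|\leq\depth R$.
\item $\In_w(I)$ is radical if and only if $J$ is radical and $|A|<\depth R$.
\item $\In_w(I)$ is prime if and only if $J$ is prime, $|A|<\depth R$, and either $|A|\leq d-2$ or $J$ is generated by linear forms.
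\end{enumerate}
\end{theorem}

Recall that $R$ is \emph{almost Cohen-Macaulay} if $\depth R\geq d-1$.

\begin{corollary}\label{cor-generic}
A generic presentation of a domain $R$ of dimension $d\geq2$ is well-poised in codimension $1$ if and only if $R$ is almost Cohen-Macaulay.
\end{corollary}

The same condition governs the fan structure of the generic tropical variety, by \cite[Theorem 4.9]{RS2}. As an example, a projectively normal abelian variety of dimension at least $2$ has a coordinate ring of depth $2$. Thus abelian surfaces satisfy the conclusion of \cite{KMM2} although their rings are not Cohen-Macaulay. For abelian threefolds, no point of any cone $\CC_A$ of codimension $1$ has a prime initial ideal.

By Theorem \ref{main-generic}(1), such failures come from embedded components. Adjoining generators is a known way to repair a single cone (see \cite{BLMM,KMM1}). The next theorem repairs the whole skeleton at once.

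\begin{theorem}\label{main-lift}
Let $R=\k[\bx]/I$ be a generic presentation of any domain of dimension $d\geq2$. There are homogeneous elements $y_{n+1},\ldots,y_N\in R$ with the following property. If $\tilde I$ is the ideal of relations among $y_1,\ldots,y_N$, then the projection $\Trop(\tilde I)\to\Trop(I)$ has a continuous, piecewise linear section
$$s:\W^n_{d-1}\to\Trop(\tilde I)$$
such that $\In_{s(w)}(\tilde I)$ is prime for every $w\in\W^n_{d-1}$.
\end{theorem}

The fan $\Trop(\tilde I)$ may have other cones of codimension $1$. One could try to repair these in turn, or to start from specially chosen generators. Our main theorem shows that no such strategy works in general. Write $R(X,L)=\bigoplus_{k\geq0}H^0(X,L^k)$, and let $\CH_0(X)_\Q$ be the rational Chow group of zero-cycles.

\begin{theorem}\label{main-converse}
Let $X$ be a smooth projective variety of dimension $m\geq2$ and Picard number $1$, and let $L$ be an ample line bundle such that
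\begin{equation}\tag{$*$}\label{star}
c_1(L)^m\in\CH_0(X)_\Q\text{ is not a multiple of the class of a point.}
\end{equation}
If some presentation of $R(X,L)$ is well-poised in codimension $1$, then $R(X,L)$ is almost Cohen-Macaulay.
\end{theorem}

Here the generators may be any in number, of any degrees and in any position. For these varieties, therefore, no presentation succeeds where the generic one fails.

\begin{corollary}\label{cor-converse}
Let $X$ and $L$ be as in Theorem \ref{main-converse}, and let $R=R(X,L)$.
\begin{enumerate}
\item If $R$ is generated in degree $1$, then some presentation of $R$ is well-poised in codimension $1$ if and only if a generic presentation is.
\item Some Veronese subring of $R$ has a presentation that is well-poised in codimension $1$ if and only if $H^i(X,\O_X)=0$ for $0<i<m-1$.
\end{enumerate}
\end{corollary}

Finally, we construct irregular varieties of Picard number $1$ on which \eqref{star} holds for every ample line bundle.

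\begin{theorem}\label{main-example}
For every $m\geq3$ there is a smooth complex projective variety $X$ of dimension $m$ such that no positively graded domain $R$ with $\Proj(R)\cong X$ has a presentation that is well-poised in codimension $1$. In contrast, every projective variety of dimension $1$ or $2$ has an embedding that is well-poised in codimension $1$.
\end{theorem}

\begin{remark}
Condition \eqref{star} is modeled on the case of curves. It is shown in \cite{KMM1} that a toric degeneration of a smooth polarized curve forces a multiple of the polarization to be supported at one point. We do not know whether \eqref{star} can be removed from Theorem \ref{main-converse}. The hypothesis on the Picard number cannot be removed (Remark \ref{rem-picard}).
\end{remark}

\section{Quasivaluations and tropical varieties}\label{sec-prelim}

Fix a presentation $R=\k[\bx]/I$, and let $a=(a_1,\ldots,a_n)$ be the vector of degrees of the $y_i$. For $w\in\R^n$, let $F_r(w)\subseteq R$ be the span of the monomials $y^\alpha$ with $\langle w,\alpha\rangle\geq r$. This filtration defines the weight quasivaluation $\fv_w$, and its associated graded algebra is $\gr_w(R)$ \cite[Lemma 3.4]{KM}. We write $\bar y_i$ for the image of $x_i$ in $\gr_w(R)$. We use the following standard facts freely: $\gr_w(R)$ has the Hilbert function of $R$; if it is reduced or a domain, then so is $R$; and $\depth\gr_w(R)\leq\depth R$.

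Adding a multiple of $a$ to $w$ does not change $\In_w(I)$. Each class modulo $\R a$ contains a unique vector with $\min(w)=0$, which we call \emph{normalized}. Its \emph{support} is $B=\{i\mid w_i>0\}$. For normalized $w$ we have $F_r(w)=\fa_r(w)R$, where $\fa_r(w)\subseteq\k[t_i\mid i\in B]$ is the ideal spanned by the monomials of weight at least $r$, and $t_i$ acts as $y_i$. In particular,
\begin{equation}\label{eq-zero}
\text{the weight $0$ subalgebra of $\gr_w(R)$ is }R/\langle y_i\mid i\in B\rangle.
\end{equation}

Valuations are real-valued and trivial on $\k$. A valuation $\nu$ on $R$ is \emph{homogeneous} if the value of an element is the least value of its homogeneous components. A \emph{Khovanskii basis} for $\nu$ is a set whose initial forms generate the domain $\gr_\nu(R)$. The next lemma is a basic observation from \cite{KM}.

\begin{lemma}\label{lem-khov}
Let $\nu$ be a homogeneous valuation on a domain $R$, and put $u=u(\nu)=(\nu(y_1),\ldots,\nu(y_n))$. There is a homomorphism $\gr_u(R)\to\gr_\nu(R)$ sending $\bar y_i$ to the initial form of $y_i$, and $u\in\Trop(I)$. This homomorphism is injective if and only if it is surjective.
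\end{lemma}

\begin{proof}
The homomorphism exists because $\nu\geq r$ on $F_r(u)$. It kills no monomial, so $u\in\Trop(I)$. In degree $k$ its source and target both have dimension $\dim R_k$.
\end{proof}

For the rest of this section $R$ is a domain of dimension $d$, and $\T=(\k^\times)^n$. Then $\Trop(I)$ is the support of a rational fan that is pure of dimension $d$ and connected through codimension $1$ (\cite[Theorem 3.3.5]{MS}, \cite{CP}). It is convenient to work with a condition that does not refer to a fan structure.

\begin{definition}
A point $w\in\Trop(I)$ is a \emph{corner} if $\Trop(I)$ does not agree with a linear subspace in any neighborhood of $w$. If $w$ is not a corner, we denote that $d$-dimensional subspace by $\Lambda_w$. The presentation is \emph{prime at corners} if $\In_w(I)$ is prime for every corner $w$.
\end{definition}

For any fan structure on $\Trop(I)$, the corners form a union of closed cones of dimension less than $d$. So a presentation that is well-poised in codimension $1$ is prime at corners.

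\begin{lemma}\label{lem-corner}
\begin{enumerate}
\item If $w\in\Trop(I)$ is not a corner, then the set $V(\In_w(I))\cap\T$ is a finite union of cosets of a subtorus.
\item Fix a rational fan structure on $\Trop(I)$. If no cone of dimension $d-1$ consists of corners, then $V(I)\cap\T$ is a coset of a subtorus.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Z\subseteq\T$ is closed of pure dimension $d$, and its tropicalization lies in a rational subspace $\Lambda$ of dimension $d$. Let $\T_\Lambda$ be the corresponding subtorus. Tropicalization commutes with monomial maps \cite[Corollary 3.2.13]{MS}, so $Z$ has finite image in $\T/\T_\Lambda$. Hence $Z$ is a finite union of cosets of $\T_\Lambda$.

In (1), $V(\In_w(I))$ has pure dimension $d$, and $\Trop(\In_w(I))$ is the star of $\Trop(I)$ at $w$, namely $\Lambda_w$ \cite[Lemmas 2.4.12 and 3.3.6]{MS}. In (2), two maximal cones with a common facet have the same span. By connectedness through codimension $1$, all maximal cones have the same span.
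\end{proof}

The argument for the next lemma is that of Cummings and Manon \cite{CM} for well-poised presentations.

\begin{lemma}\label{lem-veronese}
If $R$ has a presentation that is prime at corners, then so does each Veronese subring $R^{(e)}$.
\end{lemma}

\begin{proof}
Choose monomials $\bx^{\beta_1},\ldots,\bx^{\beta_l}$ generating $\k[\bx]^{(e)}$, and let $I'$ be the ideal of relations among the $y^{\beta_j}$. The linear map $\iota(w)=(\langle w,\beta_j\rangle)_j$ is injective and maps $\Trop(I)$ onto $\Trop(I')$, so it matches up the corners. We have $F_r(\iota(w))=F_r(w)\cap R^{(e)}$. Hence $\gr_{\iota(w)}(R^{(e)})$ is a subring of $\gr_w(R)$.
\end{proof}

\section{Proof of the theorems on generic presentations}

In this section $R$ is standard graded of dimension $d\geq1$. Put $\bar R_A=R_A/H^0_\m(R_A)$. This is the homogeneous coordinate ring of the linear section of $\Proj(R)$ defined by the $y_i$, $i\in A$. We take ``generic'' to mean that $g$ lies in the open set of the following standard proposition.

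\begin{proposition}\label{prop-bertini}
For $g$ in a dense open subset of $\GL_n(\k)$, the following hold whenever $|A|\leq d-1$.
\begin{enumerate}
\item $\dim R_A=d-|A|$, and each $y_j$ with $j\notin A$ is a nonzerodivisor on $\bar R_A$.
\item If $R$ is reduced, then $\bar R_A$ is reduced.
\item If $R$ is a domain and $|A|\leq d-2$, then $\bar R_A$ is a domain.
\end{enumerate}
\end{proposition}

\begin{proof}
A general sequence of linear forms is almost regular, meaning that the annihilator of each form modulo its predecessors has finite length \cite[Section 4.3]{HH}. Applying this to every ordering of the $y_i$ gives (1). Parts (2) and (3) are the Bertini theorems for general linear sections \cite[Corollaire 6.11]{Jo}, applied to finitely many sets $A$.
\end{proof}

\begin{lemma}\label{lem-depth}
For $|A|\leq d-1$ we have $\depth R_A=\max(\depth R-|A|,0)$. The $y_i$, $i\in A$, form a regular sequence if and only if $|A|\leq\depth R$.
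\end{lemma}

\begin{proof}
Let $j\notin A$ and $H=H^0_\m(R_A)$. If $H=0$, then $y_j$ is a nonzerodivisor on $R_A$, and dividing by it lowers the depth by one. Suppose $H\neq0$. Since $y_j$ is a nonzerodivisor on $R_A/H$, the module $H/y_jH$ embeds in $R_{A\cup\{j\}}$. It is nonzero and of finite length, so the depth remains $0$. Both claims follow by induction.
\end{proof}

We also need a weighted form of the theorem of Rees \cite{Re} used in \cite{KMM2}.

\begin{lemma}\label{lem-rees}
Let $S$ be a Noetherian local $\k$-algebra, let $y_i$, $i\in A$, be a regular sequence in its maximal ideal, and let $w_i>0$ for $i\in A$. The associated graded ring of the filtration $\fa_r(w)S$ is $(S/\langle y_i\mid i\in A\rangle)[t_i\mid i\in A]$.
\end{lemma}

\begin{proof}
By the local criterion for flatness, $S$ is flat over $\k[t_i\mid i\in A]$. So the piece of weight $r$ is $(\fa_r(w)/\fa_{>r}(w))\otimes S$. This is free over $S/\langle y_i\mid i\in A\rangle$ on the monomials of weight $r$.
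\end{proof}

\begin{proof}[Proof of Theorem \ref{main-generic}]
We may take $w$ normalized. The map $\phi_w$ is given by \eqref{eq-zero} and $t_i\mapsto\bar y_i$, so it is surjective. Let $\p\neq\m$ be a prime of $R$ containing the $y_i$, $i\in A$. These elements form a regular sequence in $R_\p$ by Proposition \ref{prop-bertini}(1). By Lemma \ref{lem-rees}, $\phi_w$ becomes an isomorphism after localizing at $\p$. Thus the coefficients of any element of the kernel are supported at $\m$, which proves (1).

If $|A|\leq\depth R$, the same argument applies at $\m$ by Lemma \ref{lem-depth}, and $\phi_w$ is an isomorphism. Conversely, if $\phi_w$ is an isomorphism, then the Hilbert series satisfy $H_{R_A}(q)=(1-q)^{|A|}H_R(q)$. This forces the $y_i$, $i\in A$, to be a regular sequence \cite[Corollary 3.2]{Sta}, and (2) follows.

Suppose $\gr_w(R)$ is reduced. Then so are $R$ and the subring $R_A$. A reduced graded ring of positive dimension has positive depth, so $|A|<\depth R$ by Lemma \ref{lem-depth}. Conversely, if $|A|<\depth R$, then $R_A=\bar R_A$ and $\gr_w(R)$ is a polynomial ring over $\bar R_A$. Proposition \ref{prop-bertini} now gives (3), and also (4) when $|A|\leq d-2$.

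Finally let $|A|=d-1$. If $R_A$ is a domain, it is a polynomial ring in one variable, being standard graded of dimension $1$. Then $\dim R_1\leq d$, so $R$ is a polynomial ring and $J$ is generated by linear forms. The converse is clear.
\end{proof}

\begin{remark}
The equality $\Trop(I)=\W^n_d$ can be read off in any characteristic. If $|A|\leq d-1$, then $\gr_w(R)$ maps onto $\bar R_A[t_i\mid i\in A]$, where no monomial vanishes. If $|A|\geq d$, then $R_A$ has finite length, so $\bar y_j$ is nilpotent for $j\notin A$.

The formula for $\fv_w$ in \cite[Theorem 1.1]{KMM2} also extends to the range $|A|\leq\depth R$. There $R$ has a homogeneous basis $\{b_l\}$ over $\k[y_i\mid i\in A]$. The vector space basis $\{y^\alpha b_l\}$ is adapted to $\fv_w$, to the degree and to each $\langle y_i\rangle$-adic order $\ord_i$, $i\in A$. On this basis $\fv_w=\min(w)\deg+\sum_{i\in A}(w_i-\min(w))\ord_i$.
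\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-generic}]
We may assume $n>d$. Suppose $\depth R\geq d-1$. By Theorem \ref{main-generic}(2), $\In_w(I)$ is constant on each $\CC_A$ with $|A|=d-1$. So the Gr\"obner cones of dimension $d-1$ in $\Trop(I)$ lie in $\W^n_{d-1}$, where Theorem \ref{main-generic}(4) applies.

Conversely, let $w\in\CC_A$ with $|A|=d-2$. For every coordinate vector $e_j$ and small $\epsilon>0$ we have $w+\epsilon e_j\in\W^n_d$. As $n>d$, the point $w$ is a corner. So $\In_w(I)$ is prime, and $\depth R>d-2$.
\end{proof}

To prove Theorem \ref{main-lift} we replace $\fv_w$ by a monomial valuation, which we compute inside a free module over a Noether normalization.

\begin{proof}[Proof of Theorem \ref{main-lift}]
For $|A|\leq d-2$, let $\p_A$ be the prime ideal $\ker(R\to\bar R_A)$. The local ring $R_{\p_A}$ is regular, with parameters $y_i$, $i\in A$. For normalized $w\in\CC_A$, Lemma \ref{lem-rees} shows that the ideals $R\cap\fa_r(w)R_{\p_A}$ are the filtration of a valuation $\nu_w$, and $\nu_w(y_i)=w_i$ for all $i\leq n$.

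Fix $A$ with $|A|=d-2$, and choose $A'\supset A$ with $|A'|=d$. Then $R$ is finite over the polynomial ring $P=\k[y_i\mid i\in A']$. For $B\subseteq A$ put $\q_B=\langle y_i\mid i\in B\rangle\subset P$. The only prime of $R$ over $\q_B$ is $\p_B$, so $R\otimes_PP_{\q_B}=R_{\p_B}$. The ring $R_{\p_A}$ is regular and finite over $P_{\q_A}$, hence free. Choose a basis of homogeneous elements $b_1,\ldots,b_\delta\in R$. There is then a homogeneous $z\in P\setminus\q_A$ with
$$zR\subseteq Pb_1\oplus\cdots\oplus Pb_\delta.$$
Write $zf=\sum f_lb_l$ for $f\in R$. We claim that for all normalized $w$ in the closed cone $\C_A$,
\begin{equation}\label{eq-nu}
\nu_w(f)=\text{the least $w$-weight of a monomial occurring in some }f_l.
\end{equation}
Indeed, let $B\subseteq A$ be the support of $w$. Since $z\notin\q_B$, the $b_l$ are a basis of $R_{\p_B}$ over $P_{\q_B}$. For $r>0$ the ideal $\fa_r(w)P$ is $\q_B$-primary. So $f\in\fa_r(w)R_{\p_B}$ if and only if every $f_l$ lies in $\fa_r(w)P$, as claimed.

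By \eqref{eq-nu}, $\nu_w$ is homogeneous, and $\gr_{\nu_w}(R)$ is isomorphic as a $P$-module to the initial submodule $\In_w(zR)\subseteq P^\delta$, where the basis vectors have weight $0$. A graded submodule of a free module has a finite homogeneous universal Gr\"obner basis, whose initial forms generate the initial submodule for every $w$. (Apply \cite[Chapter 1]{Stu} to the ideal generated by $zR$ in the symmetric algebra of $P^\delta$.) Write such a basis as $zh_1,\ldots,zh_c$. Then the $h_j$, together with the $y_i$ for $i\in A'$, are a Khovanskii basis for every $\nu_w$ with $w\in\C_A$ normalized.

Let $y_{n+1},\ldots,y_N$ list the elements $h_j$ for all $A$. Put $s(w)=(\nu_w(y_i))_{i\leq N}$ for normalized $w$, and set $s(w+\lambda(1,\ldots,1))=s(w)+\lambda(\deg y_i)_{i\leq N}$. By \eqref{eq-nu}, $s$ is continuous and piecewise linear on each closed cone $\C_A$. By Lemma \ref{lem-khov}, $s(w)\in\Trop(\tilde I)$, and $\gr_{s(w)}(R)\cong\gr_{\nu_w}(R)$ is a domain.
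\end{proof}

\section{Proof of the theorems on arbitrary presentations}

The proof of Theorem \ref{main-converse} has three steps. First, a prime initial ideal forces $c_1(L)^m$ to be supported on the center of the corresponding valuation. Second, this and \eqref{star} produce a curve along which the divisors of the generators have normal crossings. Third, these divisors give a regular sequence of length $m$.

Let $X$ be smooth and projective of dimension $m\geq2$, let $L$ be ample, and fix a presentation of $R=R(X,L)$ by sections $y_i\in H^0(X,L^{a_i})$. Thus $d=m+1$. For $B\subseteq[n]$, let $Z_B\subseteq X$ be the common zero scheme of the $y_i$, $i\in B$. By \eqref{eq-zero}, if $w\in\Trop(I)$ is normalized with support $B$ and $\In_w(I)$ is prime, then $\langle y_i\mid i\in B\rangle$ is a prime ideal containing no other $y_j$. In that case $Z_B$ is nonempty and integral.

A valuation $\nu$ of $\k(X)$ can be evaluated on sections by trivializing $L$ at its center, and so defines a homogeneous valuation on $R$. The vector $u(\nu)\in\Trop(I)$ is normalized, and its support is the set of $i$ such that $y_i$ vanishes at the center. For a prime divisor $\Gamma$ on a normal birational model of $X$ we write $v_\Gamma=u(\ord_\Gamma)$.

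\begin{proposition}\label{prop-chow}
Let $w\in\Trop(I)\cap\Q^n$ be normalized with support $B$, and suppose $\In_w(I)$ is prime. Then $c_1(L)^m$ lies in the image of $\CH_0(Z_B)_\Q\to\CH_0(X)_\Q$.
\end{proposition}

\begin{proof}
We may assume $w\neq0$. We follow the class through a sequence of walls, as in the variation of GIT quotients \cite{Th}. Let $0=\lambda_0<\cdots<\lambda_r$ be the distinct numbers $w_i/a_i$. For $0\leq\lambda\leq\lambda_r$ put
$$P_\lambda=\{\alpha\in\R^n_{\geq0}\mid\langle a,\alpha\rangle=1,\ \langle w,\alpha\rangle\geq\lambda\},\qquad Q_\lambda=\{\alpha\in P_\lambda\mid\langle w,\alpha\rangle=\lambda\},$$
and for $v\in\R^n$ put $\psi_v(\lambda)=\min_{\alpha\in P_\lambda}\langle v,\alpha\rangle$. The function $\psi_v$ is nondecreasing. It is affine on each $[\lambda_j,\lambda_{j+1}]$, because the image of the simplex $P_0$ under $(w,v)$ is a polygon whose vertices have first coordinates among the $\lambda_j$.

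For rational $\mu\in(0,\lambda_r]$, let $S_\mu\subseteq R$ be the subalgebra spanned by the $y^\alpha$ with $\alpha\in\R_{\geq0}P_\mu$. Let $G_\mu\subseteq\gr_w(R)$ be the subalgebra spanned by the $\bar y^\alpha$ with $\alpha\in\R_{\geq0}Q_\mu$. By the definition of the filtration, $G_\mu$ is the quotient of $S_\mu$ by the span of its monomials with $\alpha\notin\R_{\geq0}Q_\mu$. Also $G_\mu$ is the degree $0$ part of the domain $\gr_w(R)$ for the grading by $w-\mu a$, and any $\bar y_i$ with $w_i=0$ has nonzero degree. Therefore
\begin{equation}\label{eq-dim}
G_\mu\text{ is a finitely generated domain of dimension at most }m.
\end{equation}

Choose $k>0$ such that all $kP_{\lambda_j}$ are lattice polytopes, and let $V_j\subseteq R_k$ be spanned by the $y^\alpha$ with $\alpha\in kP_{\lambda_j}$. Let $\pi:W\to X$ be the normalized blow-up of the product of the base ideals of the $V_j$. The base ideal of $V_j$ defines an effective Cartier divisor $E_j$ on $W$, in which a prime divisor $\Gamma$ has coefficient $k\psi_{v_\Gamma}(\lambda_j)$. The line bundle $N_j=\pi^*L^k(-E_j)$ is generated by $V_j$, so it defines a morphism $f_j$ from $W$ to a projective space.

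We have $E_0=0$. Since $P_{\lambda_r}=Q_{\lambda_r}$, we have $S_{\lambda_r}\cong G_{\lambda_r}$. So $\dim f_r(W)<m$ by \eqref{eq-dim}, and $c_1(N_r)^m=0$. Telescoping in $\CH_0(W)$ gives
\begin{equation}\label{eq-telescope}
k^mc_1(\pi^*L)^m\cap[W]=\sum_{j=0}^{r-1}\ \sum_{p+q=m-1}c_1(N_j)^pc_1(N_{j+1})^q\cap[E_{j+1}-E_j].
\end{equation}
Let $\Gamma$ be a component of $E_{j+1}-E_j$. We claim that either $\pi(\Gamma)\subseteq Z_B$, or the image of $\Gamma$ under $(f_j,f_{j+1})$ has dimension at most $m-2$. In the second case $p$ general sections from $V_j$ and $q$ from $V_{j+1}$ have no common zero on $\Gamma$, so $\Gamma$ contributes nothing to \eqref{eq-telescope}. The proposition then follows by applying $\pi_*$.

To prove the claim, put $v=v_\Gamma$ and $\mu=(\lambda_j+\lambda_{j+1})/2$, and let $F$ be the face of $P_\mu$ on which $v$ is least. The function $\psi_v$ is strictly increasing on $[\lambda_j,\lambda_{j+1}]$, so $F\subseteq Q_\mu$.

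Suppose $F=Q_\mu$. As $0<\mu<\lambda_r$, the polytope $Q_\mu$ spans the hyperplane $(w-\mu a)^\perp$. Hence $v-\psi_v(\mu)a=c(w-\mu a)$ for some $c$, and $c>0$ because the minimum over $P_\mu$ is attained only on $Q_\mu\neq P_\mu$. Both $v$ and $w$ are normalized, so $v=cw$. Thus $\pi(\Gamma)\subseteq Z_B$.

Suppose $F\neq Q_\mu$. An element of degree $l$ in $S_\mu$ vanishes along $\Gamma$ to order at least $l\psi_v(\mu)$. Taking its class in that order defines a homomorphism $\theta:S_\mu\to\gr_{\ord_\Gamma}(R)$, which kills $y^\alpha$ exactly when $\alpha\notin\R_{\geq0}F$. So $\theta$ factors through $G_\mu$. It also kills the monomials coming from $Q_\mu\setminus F$, which are nonzero in $G_\mu$ because $w\in\Trop(I)$. By \eqref{eq-dim}, the graded domain $\theta(S_\mu)$ has dimension at most $m-1$. Now $V_jV_{j+1}\subseteq S_\mu$ and $\psi_v(\lambda_j)+\psi_v(\lambda_{j+1})=2\psi_v(\mu)$. So, in Segre coordinates, the restriction of $(f_j,f_{j+1})$ to $\Gamma$ is given by the elements of $\theta(V_jV_{j+1})$, which all have degree $2k$. Its image therefore has dimension at most $m-2$.
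\end{proof}

The next proposition does not use the Picard number. A \emph{boundary divisor} is a prime divisor of $X$ along which some $y_i$ vanishes.

\begin{proposition}\label{prop-curve}
Suppose that \eqref{star} holds and that the presentation is prime at corners. Then there is an integral curve $C\subset X$ with the following properties.
\begin{enumerate}
\item Exactly $m-1$ boundary divisors $D_1,\ldots,D_{m-1}$ contain $C$, and their local equations form a regular system of parameters of $\O_{X,C}$.
\item If $\nu$ is the order of vanishing along $C$, then $\gr_{u(\nu)}(R)\to\gr_\nu(R)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We use a compactification in the style of \cite{Te}. The generators embed $X$ in the weighted projective space $\PP(a)$. This is a toric variety whose fan lies in $\R^n/\R a$, and the relative interior of each of its cones consists of the normalized vectors with a given support. Let $\Sigma$ be a complete rational fan refining both this fan and the Gr\"obner fan. On the relative interior of a cone of $\Sigma$ contained in $\Trop(I)/\R a$, the support, the initial ideal and the property of being a corner are all constant.

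Let $X'$ be the closure of $X\setminus\divi(y_1\cdots y_n)$ in the toric variety of $\Sigma$, with its proper birational morphism $\pi:X'\to X$. For a scheme point $p\in X'$, let $\gamma(p)\in\Sigma$ be the cone whose orbit contains $p$. We need three facts.
\begin{itemize}
\item[(i)] If $\nu$ is a valuation with center $p$, then $u(\nu)$ is in the relative interior of $\gamma(p)$. Every $p$ is the center of a valuation, so $\gamma(p)\subseteq\Trop(I)/\R a$.
\item[(ii)] If $p$ specializes to $p'$, then $\gamma(p)$ is a face of $\gamma(p')$.
\item[(iii)] If $D\subset X$ is a prime divisor and $\xi\in D$ is a scheme point, then $v_D\in\gamma(p)$ for some $p$ over $\xi$.
\end{itemize}
The first two are standard toric geometry. For (iii), the closure of the center of $\ord_D$ on $X'$ maps onto $D$, so it contains a point over $\xi$. Now apply (i) and (ii).

\smallskip\noindent\emph{Step 1: the curve.}
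A smooth projective rational variety has $\CH_0=\Z$ \cite[Example 16.1.11]{Fu}, so $X$ is not rational. By Lemma \ref{lem-corner}(2), some cone $\tau\in\Sigma$ of dimension $m-1$ consists of corners. Take a normalized rational $w$ in its relative interior, with support $B$. Then $\p=\langle y_i\mid i\in B\rangle$ is prime. Put $C=Z_B$.

The normalized vectors in the relative interior of $\tau$ have support $B$ and span a space of dimension $m-1$. Each of them grades the domain $\gr_w(R)$, with $R/\p$ in degree $0$. Some $m-1$ of the $\bar y_i$ have linearly independent multidegrees, and so are algebraically independent over $R/\p$. Hence $\dim R/\p\leq2$, that is, $\dim C\leq1$. By Proposition \ref{prop-chow} and \eqref{star}, $C$ is neither a point nor a rational curve. So $C$ is an integral curve of positive geometric genus.

\smallskip\noindent\emph{Step 2: valuations centered on $C$ give corners.}
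Let $\nu$ be centered at the generic point of $C$, so that $u=u(\nu)$ has support $B$. By \eqref{eq-zero} there is a morphism $V(\In_u(I))\cap\T\to C$. It is dominant, because the image of $\gr_u(R)$ in $\gr_\nu(R)$ is a domain that contains $R/\p$ and in which no $\bar y_i$ vanishes. A finite union of torus cosets cannot dominate a curve of positive genus. By Lemma \ref{lem-corner}(1), $u$ is a corner.

Let $D_1,\ldots,D_r$ be the boundary divisors containing $C$. The corners form a closed set, so (i) and (iii) show that each $v_{D_j}$ is a corner. Thus the generators vanishing on $D_j$ generate a nonzero prime ideal, which must be the ideal of $D_j$. In the regular local ring $\O_{X,C}$ this ideal is principal. By Nakayama's lemma it is generated there by a single $y_{i_j}$. Therefore
\begin{equation}\label{eq-delta}
\ord_{D_l}(y_{i_j})=\delta_{jl}\qquad(1\leq j,l\leq r).
\end{equation}

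\smallskip\noindent\emph{Step 3: counting the divisors.}
Choose $h\notin B$. The section $y_h$ is nonzero on $C$, and it vanishes at some point $x\in C$ because $L$ is ample. Let $B'=\{i\mid y_i(x)=0\}$. Then $Z_{B'}$ is finite. If a rational corner had support $B'$, then $Z_{B'}$ would be the single point $x$, and Proposition \ref{prop-chow} would contradict \eqref{star}. So for $p\in\pi^{-1}(x)$, the relative interior of $\gamma(p)$ contains no corner. The space $\Lambda_u$ is then the same for all $u$ in this relative interior. Call it $\Lambda(p)$; it contains $a$ and $\gamma(p)$.

The map $u\mapsto\Lambda_u$ is locally constant away from the corners. So (ii) gives $\Lambda(p)=\Lambda(p')$ whenever $p$ specializes to $p'$ in $\pi^{-1}(x)$. This fiber is connected by Zariski's main theorem. Hence $\Lambda(p)$ is a single space $\Lambda$ of dimension $m+1$. By (iii), $v_D\in\Lambda$ for every prime divisor $D$ through $x$.

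Let $D_0$ be a component of $\divi(y_h)$ through $x$. The vectors
$$a,\ v_{D_0},\ v_{D_1},\ \ldots,\ v_{D_r}\in\Lambda$$
are linearly independent. Indeed, only $a$ is nonzero in a coordinate outside $B'$; among the others only $v_{D_0}$ is nonzero in coordinate $h$; and the remaining vectors are independent by \eqref{eq-delta}. So $r\leq m-1$. On the other hand, the maximal ideal of $\O_{X,C}$ is generated by the $y_i$ with $i\in B$, and each of these is divisible by a local equation of some $D_j$ with $j\geq1$. These $r$ equations therefore generate the maximal ideal. Since $\dim\O_{X,C}=m-1$, this proves (1).

\smallskip\noindent\emph{Step 4: the graded algebra.}
Let $\nu$ be the order of vanishing along $C$, and trivialize $L$ at the generic point of $C$. By (1) there is an inclusion
\begin{equation}\label{eq-gr}
\gr_\nu(R)\subseteq\k(C)[q,t_1,\ldots,t_{m-1}],
\end{equation}
where $q$ records the degree and $t_j$ is the initial form of a local equation of $D_j$. The initial form of $y_i$ is $q^{a_i}\prod_jt_j^{\ord_{D_j}(y_i)}$ times an element of $\k(C)^\times$. The image of $\gr_{u(\nu)}(R)$ contains the $2$-dimensional ring $R/\p\subseteq\k(C)[q]$. By \eqref{eq-delta} it also contains a nonzero $\k(C)[q]$-multiple of each $t_j$. So it has dimension $m+1$. By Step 2, $\gr_{u(\nu)}(R)$ is a domain of dimension $m+1$. The map in (2) is therefore injective, and it is bijective by Lemma \ref{lem-khov}.
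\end{proof}

\begin{proof}[Proof of Theorem \ref{main-converse}]
We only assume that the presentation is prime at corners. Keep the notation of Proposition \ref{prop-curve} and its proof. Put $G=\gr_\nu(R)$, and write $\bar f$ for the initial form of $f$. The $\bar y_i$ generate $G$, so by \eqref{eq-gr} there is a grading $G=\bigoplus_{\alpha\in\Z_{\geq0}^{m-1}}G_\alpha$ by the exponents of the $t_j$. The space $G_\alpha$ is spanned by the initial forms of the monomials $b$ in the $y_i$ with $\ord_{D_j}(b)=\alpha_j$ for all $j$.

We first find a generator whose divisor is a multiple of $D_j$. Let $\tau_j=\max_i\ord_{D_j}(y_i)/a_i$. For $0\neq f\in R_k$, the form $\bar f$ is divisible by $t_j^{\ord_{D_j}(f)}$ in the polynomial ring of \eqref{eq-gr}. It is also a polynomial of weighted degree $k$ in the $\bar y_i$. Hence $\ord_{D_j}(f)\leq\tau_jk$. Since the Picard number is $1$, $D_j$ is numerically equivalent to $c_jL$ for a rational $c_j>0$. For rational $0<\lambda<1/c_j$ the class $L-\lambda D_j$ is ample, so some multiple of it has a nonzero section. It follows that $\tau_j\geq1/c_j$.

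Let $z_j$ be a generator attaining $\tau_j$, and put $e_j=\ord_{D_j}(z_j)>0$. The divisor $\divi(z_j)-e_jD_j$ is effective and numerically a nonpositive multiple of $L$. So it is zero:
$$\divi(z_j)=e_jD_j.$$

If a monomial $b$ has $\ord_{D_j}(b)\geq e_j$, then $b/z_j$ is a regular section of a power of $L$. It thus lies in $R$, and $\bar b\in\bar z_jG$. Consequently $\bar z_jG=\bigoplus_{\alpha_j\geq e_j}G_\alpha$. For $0\leq l\leq m-1$, the quotient $G/\langle\bar z_1,\ldots,\bar z_l\rangle$ is therefore identified with the subspace
$$\bigoplus_{\alpha_1<e_1,\ \ldots,\ \alpha_l<e_l}G_\alpha\subseteq G.$$
Multiplication by $\bar z_j$ for $j>l$, and by $\bar y_h\in G_0$, preserves this subspace. It is injective because $G$ is a domain. So $\bar z_1,\ldots,\bar z_{m-1},\bar y_h$ is a regular sequence in $G\cong\gr_{u(\nu)}(R)$, and $\depth R\geq\depth G\geq m=d-1$.
\end{proof}

For the remaining proofs, recall that the section ring $R=R(X,L)$ of any projective variety of positive dimension has depth at least $2$, and that $H^{i+1}_\m(R)=\bigoplus_{k\in\Z}H^i(X,L^k)$ for $i\geq1$. Thus
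\begin{equation}\label{eq-acm}
R\text{ is almost Cohen-Macaulay}\iff H^i(X,L^k)=0\text{ for all $k\in\Z$ and }0<i<m-1.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor-converse}]
Part (1) combines Theorem \ref{main-converse} and Corollary \ref{cor-generic}. Condition \eqref{star} passes to the powers of $L$, so the vanishing in (2) is necessary by Theorem \ref{main-converse} and \eqref{eq-acm}. Conversely, assume this vanishing. For large $e$ the ring $R(X,L^e)$ is generated in degree $1$, and $H^i(X,L^{ek})=0$ for $k\neq0$ and $0<i<m$ by Serre vanishing and duality. Now apply \eqref{eq-acm} and Corollary \ref{cor-generic}.
\end{proof}

Now let $\k=\mathbb{C}$. We verify \eqref{star} by Mumford's method \cite{Mu}, in the following form (see \cite{BS} and \cite[Chapter 10]{Vo}).

\begin{theorem}\label{thm-mumford}
Let $V$ and $Y$ be smooth complex projective varieties, and let $\Xi$ be a cycle class of codimension $\dim Y$ on $V\times Y$. The set of $v\in V$ with $\Xi_v=0$ in $\CH_0(Y)_\Q$ is a countable union of closed subvarieties. If it is all of $V$, then $\mathrm{pr}_{V*}([\Xi]\cup\mathrm{pr}_Y^*\omega)=0$ for every holomorphic $2$-form $\omega$ on $Y$.
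\end{theorem}

\begin{lemma}\label{lem-abelian}
Let $M$ be an ample line bundle on a complex abelian variety $Y$ of dimension $g=m+4$. Write $M_b$ for its pullback under translation by $b$, and $\delta$ for the degree of $c_1(M)^g$. For very general $(b_1,\ldots,b_4)\in Y^4$, there are no $b,x\in Y$ such that
\begin{equation}\label{eq-cycle}
c_1(M_{b_1})\cdots c_1(M_{b_4})\,c_1(M_b)^m=\delta[x]\quad\text{in }\CH_0(Y)_\Q.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm-mumford}, the solutions $(b_1,\ldots,b_4,b,x)$ of \eqref{eq-cycle} form a countable union of closed subvarieties of $Y^6$. It suffices to show that none of them dominates $Y^4$. Suppose one does, and let $V$ be a resolution of it. View $b_1,\ldots,b_4,b,x$ as morphisms $V\to Y$, and put $b_5=\cdots=b_g=b$. Define $\sigma_i:V\times Y\to Y$ by $\sigma_i(v,p)=p+b_i(v)$. All fibers of
$$\Xi=\prod_{i=1}^g\sigma_i^*c_1(M)-\delta\,[\text{graph of }x]$$
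vanish in $\CH_0(Y)_\Q$.

Choose linear coordinates on the universal cover of $Y$ in which $c_1(M)$ is represented by $\sqrt{-1}\sum_ldz_l\wedge d\bar z_l$. Put $\omega=dz_1\wedge dz_2$, $\xi_i=b_i^*dz_1$ and $\zeta_i=b_i^*dz_2$. The first term of $\Xi$ sends $\omega$ to the integral along $Y$ of
$$\prod_{i=1}^g\Big(\sqrt{-1}\sum_l(dz_l+b_i^*dz_l)\wedge(d\bar z_l+b_i^*d\bar z_l)\Big)\wedge dz_1\wedge dz_2.$$
A term contributes only if it contains every $dz_l$ and every $d\bar z_l$. So the $g$ factors must supply the $g$ different forms $d\bar z_l$. The factor $i$ supplying $d\bar z_1$ must supply $\xi_i$, the factor $j$ supplying $d\bar z_2$ must supply $\zeta_j$, and each other factor supplies $dz_l\wedge d\bar z_l$. Since $2$-forms commute, the integral is $\kappa\sum_{i\neq j}\xi_i\wedge\zeta_j$ for a constant $\kappa\neq0$.

By Theorem \ref{thm-mumford}, this holomorphic form is cohomologous, hence equal, to $\delta\,x^*\omega$. Rearranging gives
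$$\sum_{i=1}^4\xi_i\wedge\zeta_i=\Big(\sum_{i=1}^g\xi_i\Big)\wedge\Big(\sum_{j=1}^g\zeta_j\Big)-m\,\xi_5\wedge\zeta_5-\frac{\delta}{\kappa}\,x^*dz_1\wedge x^*dz_2.$$
The right side is a sum of three decomposable $2$-forms, so its fourth power vanishes. The fourth power of the left side is the pullback of a nonzero $8$-form under the dominant map $V\to Y^4$, so it does not vanish. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-example}]
Let $m\geq3$. Take an abelian variety $Y$ of dimension $m+4$ and Picard number $1$, for instance a very general principally polarized one. Let $M$ be very ample on $Y$, and take $b_1,\ldots,b_4$ as in Lemma \ref{lem-abelian}. Let $X=H_1\cap\cdots\cap H_4$ for general $H_i\in|M_{b_i}|$. Then $X$ is smooth and connected of dimension $m$. As $m\geq3$, the Lefschetz theorems \cite[Section 3.1]{La} give $\Pic(X)=\Pic(Y)$ and $H^1(X,\O_X)=H^1(Y,\O_Y)\neq0$. In particular $X$ has Picard number $1$.

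Let $L$ be any ample line bundle on $X$. Every line bundle algebraically equivalent to an ample bundle on $Y$ is a translate of it. So $L^e\cong M_b^{e'}|_X$ for some $e,e'>0$ and $b\in Y$. If $c_1(L)^m$ were a multiple of a point, pushing forward to $Y$ would give a solution of \eqref{eq-cycle}. Hence \eqref{star} holds for $L$.

Suppose a positively graded domain $R$ with $\Proj(R)\cong X$ has a presentation that is well-poised in codimension $1$. Some Veronese subring of $R$ is $R(X,L)$ for an ample line bundle $L$. By Lemma \ref{lem-veronese} this subring has a presentation that is prime at corners. The proof of Theorem \ref{main-converse} shows that it is almost Cohen-Macaulay. Since $m\geq3$ and $H^1(X,\O_X)\neq0$, this contradicts \eqref{eq-acm}.

Finally, let $X$ be any projective variety of dimension $1$ or $2$, over any algebraically closed field. The section ring of a high power of an ample bundle is generated in degree $1$ and has depth at least $2\geq d-1$. Corollary \ref{cor-generic} applies to it.
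\end{proof}

\begin{remark}\label{rem-picard}
Theorem \ref{main-converse} fails in Picard number $2$. Let $C$ be a smooth complex curve of genus at least $2$, and let $M$ be a very general line bundle of large degree on $C$. Then $c_1(M)$ is not a multiple of a point in $\CH_0(C)_\Q$. Put $X=\PP^2\times C$ and $L=\O(1)\boxtimes M$. Projecting to $C$ shows that \eqref{star} holds, and $R(X,L)$ is not almost Cohen-Macaulay because $H^1(X,\O_X)\neq0$. However, the ideal $I$ of the Segre embedding is $\Z^3$-graded. So every Gr\"obner cone contains a fixed $3$-dimensional subspace on which $\In_w(I)=I$. As $d=4$, this subspace is the only cone of codimension $1$ in $\Trop(I)$, and $I$ is well-poised in codimension $1$.
\end{remark}

\begin{thebibliography}{KMM2}

\bibitem[BS]{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem[BLMM]{BLMM} L. Bossinger, S. Lamboglia, K. Mincheva and F. Mohammadi, \emph{Computing toric degenerations of flag varieties}, in Combinatorial Algebraic Geometry, Fields Inst. Commun. 80, Springer, 2017.

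\bibitem[CP]{CP} D. Cartwright and S. Payne, \emph{Connectivity of tropicalizations}, Math. Res. Lett. 19 (2012).

\bibitem[CM]{CM} J. Cummings and C. Manon, \emph{The well-poised property and torus quotients}, arXiv:2009.09105.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[HH]{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Grad. Texts in Math. 260, Springer, 2011.

\bibitem[IM]{IM} N. Ilten and C. Manon, \emph{Rational complexity-one $T$-varieties are well-poised}, arXiv:1704.01629.

\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[KM]{KM} K. Kaveh and C. Manon, \emph{Khovanskii bases, higher rank valuations and tropical geometry}, arXiv:1610.00298.

\bibitem[KMM1]{KMM1} K. Kaveh, C. Manon and T. Murata, \emph{On degenerations of projective varieties to complexity-one $T$-varieties}, arXiv:1708.02698.

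\bibitem[KMM2]{KMM2} K. Kaveh, C. Manon and T. Murata, \emph{Generic tropical initial ideals of Cohen-Macaulay algebras}, arXiv:2009.04928.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[MS]{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to Tropical Geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[Re]{Re} D. Rees, \emph{The grade of an ideal or module}, Proc. Cambridge Philos. Soc. 53 (1957).

\bibitem[RS1]{RS1} T. R\"omer and K. Schmitz, \emph{Generic tropical varieties}, arXiv:0904.0120.

\bibitem[RS2]{RS2} T. R\"omer and K. Schmitz, \emph{Algebraic properties of generic tropical varieties}, Algebra Number Theory 4 (2010), arXiv:0909.2129.

\bibitem[Sta]{Sta} R. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978).

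\bibitem[Stu]{Stu} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\bibitem[Te]{Te} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. 129 (2007).

\bibitem[Th]{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge Univ. Press, 2003.

\end{thebibliography}
\end{document}
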